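\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{classical}{Classical result}
\DeclareMathOperator{\fpr}{fpr}
\DeclareMathOperator{\GL}{GL}
\newcommand{\F}{\mathbb F}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\y}{\mathbf y}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate,1]{label=\arabic*),itemsep=3pt}
\title{Large fibers of word maps and the generalized Fitting height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
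We prove that if a fiber of a nontrivial word map on a finite group \(G\) contains a proportion \(\rho\) of all tuples, then the generalized Fitting height of \(G\) is at most \(C(1+\log(1/\rho))\), where \(C\) depends only on the word. The same bound holds for a normal subgroup when the variables range over its cosets. In particular, every nontrivial probabilistic identity bounds the nonsolvable length, as conjectured by Bors and Shalev, and bounds the Fitting height of a solvable group. It follows that a profinite group whose finite quotients have unbounded generalized Fitting height is randomly free. The proof combines the choice of an uppermost noncentral chief factor with a lower bound for the rank of a Fox derivative on a simple module.
\end{abstract}
\tableofcontents

\section{Introduction}

Let \(F_k\) be the free group with basis \(x_1,\ldots,x_k\). A word \(w\in F_k\) defines a \emph{word map} \(G^k\to G\) on every group \(G\). The \emph{generalized Fitting height} \(h(G)\) of a finite group \(G\) is the least length of a normal series with quasinilpotent factors. For solvable \(G\), it is the usual Fitting height. The \emph{nonsolvable length} \(\lambda(G)\) is the least number of nonsolvable factors in a normal series in which each factor is solvable or is a direct product of nonabelian simple groups. Thus \(\lambda(G)\le h(G)\).

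\begin{theorem}\label{thm:main}
For every nontrivial word \(w\in F_k\), there is a constant \(C(w)\) with the following property. Let \(N\) be a normal subgroup of a finite group \(G\), let \(g,g_1,\ldots,g_k\in G\), and let \(0<\rho\le1\). If the equation \(w(y_1,\ldots,y_k)=g\) has at least \(\rho|N|^k\) solutions in \(Ng_1\times\cdots\times Ng_k\), then
\[
 h(N)\le C(w)\bigl(1+\log(1/\rho)\bigr).
\]
\end{theorem}

\begin{corollary}\label{cor:main}
The following statements hold.
\begin{enumerate}
\item If a nontrivial word \(w\in F_k\) has a fiber of size at least \(\rho|G|^k\) on a finite group \(G\), then \(\lambda(G)\le C(w)(1+\log(1/\rho))\).
\item If the finite continuous quotients of a profinite group \(\Gamma\) have unbounded generalized Fitting height, then \(\Gamma\) is randomly free: for each \(k\), Haar-almost every \(k\)-tuple of its elements is a basis of a free subgroup.
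\item The generalized Fitting height of a finite group is bounded in terms of the average order of its elements.
\end{enumerate}
\end{corollary}

Bors and Shalev \cite{BS} bounded \(\lambda(G)\) in terms of \(w\) and \(\rho\) for a family of words, and conjectured that such a bound exists for every nontrivial word. Statement~1 proves their conjecture. The case of laws, conjectured by Larsen, was settled by Fumagalli, Leinen, and Puglisi \cite{FLP}. In that case their bound, the length of \(w\), is much better than the one obtained here. Their proof passes to subgroups, which need not inherit a large fiber. For the law \(x^n\), bounds of this kind go back to Hall and Higman \cite{HH}. Random freeness was established by Ab\'ert \cite{Abert} for profinite weakly branch groups, and by Larsen and Shalev \cite{LS} in the presence of infinitely many nonisomorphic nonabelian composition factors. Theorem~\ref{thm:main} needs no restriction on the word or on the composition factors.

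We argue by induction on the length of the word. The assertion carried by the induction concerns permutation groups: in a transitive group of large height, a random value of \(w\) fixes few points. First, we show that linear transformations of small degree, and permutations with many fixed points in a primitive group, generate subgroups of bounded height. Next, we use the assertion for shorter words to show that a Fox derivative of \(w\) has large rank on a simple module. This gives a positive probability that \(w\) moves a given point. Repeating the argument along a normal series brings that probability close to~\(1\).

The plan of the inductive step is adapted from the work of Lytkina and Mazurov \cite{LM} on groups with the spectrum of \(S_{10}\). They select an uppermost chief factor with nontrivial action and control the induced group through a critical subgroup. They then show that a norm \(1+x+\cdots+x^{n-1}\) is nonzero by examining permuted isotypic components and extraspecial sections. This norm is the Fox derivative \cite{Fox} of \(x^n\). Here it is replaced by a derivative of an arbitrary word, evaluated at a random tuple, and Lemma~\ref{lem:elimination} takes the place of theorems on minimal polynomials. The idea of keeping apart the images of a point under the prefixes of a word comes from \cite{Abert,FLP}.

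The published theorems on which the proof depends are listed in Section~\ref{sec:prelim}. The classification of finite simple groups enters through two of its standard consequences. No attempt is made to optimize \(C(w)\). Theorem~\ref{thm:main} and its corollary are deduced in Section~\ref{sec:final}.

\section{Notation and preliminary facts}\label{sec:prelim}

Groups are finite unless they are called free or profinite, and modules are finite-dimensional. Groups act on the right, \(a^x=x^{-1}ax\), and \([a,b]=a^{-1}a^b\). If \(X\) acts on a set or module \(\Omega\), then \(X^\Omega\) is the induced group and \(X_\omega\) is the stabilizer of \(\omega\). We write \(\fpr(z)\) for the proportion of points fixed by a permutation \(z\). The \emph{degree} of a linear transformation \(z\) of \(V\) is \(\dim V(z-1)\). The degree of \([z,a]\) is at most twice that of \(z\).

We denote by \(F(X)\) the Fitting subgroup of \(X\), and by \(E(X)\) the product of its components. The generalized Fitting subgroup \(F^*(X)=F(X)E(X)\) contains its centralizer, and \(X\) is \emph{quasinilpotent} if \(X=F^*(X)\). Put \(X_{[0]}=X\), and let \(X_{[i+1]}\) be the smallest normal subgroup of \(X_{[i]}\) with quasinilpotent quotient. Then \(h(X)\), called the \emph{height} below, is the least \(i\) with \(X_{[i]}=1\). Since quasinilpotent groups form a Fitting formation \cite[Section~X.13]{HB}, the following properties hold.
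\begin{enumerate}[label=(H\arabic*)]
\item If \(Y\trianglelefteq X\), then \(\max\{h(Y),h(X/Y)\}\le h(X)\le h(Y)+h(X/Y)\).
\item The height of a subdirect product is the largest height of its factors.
\item The subgroup \(X_{[i]}\) is characteristic and maps onto the corresponding subgroup of any quotient of \(X\). Moreover, \(h(X_{[i]}/X_{[j]})=j-i\) for \(i\le j\le h(X)\).
\end{enumerate}

Let \(N\trianglelefteq G\). An \emph{\(N\)-random tuple} is a random element \(\y\) of \(G^k\) distributed uniformly on some set \(Ng_1\times\cdots\times Ng_k\). Its image in a quotient \(\overline G\) is \(\overline N\)-random. It has two further properties.
\begin{enumerate}[label=(R\arabic*)]
\item Its distribution is invariant under simultaneous conjugation by any element of \(N\).
\item If \(M\trianglelefteq G\) and \(M\le N\), then \(\y\), conditioned on its image in \((G/M)^k\), is \(M\)-random.
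\end{enumerate}

\begin{definition}
A word \(w\in F_k\) is \emph{moving} if, for every \(\eps>0\), there is a number \(d\) with the following property. Whenever a group \(G\) acts transitively on \(\Omega\), \(N\trianglelefteq G\), \(h(N^\Omega)\ge d\), and \(\y\) is \(N\)-random, we have
\[
 \Prob\bigl(\omega w(\y)=\omega\bigr)\le\eps\qquad\text{for all }\omega\in\Omega.
\]
\end{definition}

\subsection{Classical results}

\begin{classical}[Clifford's theorem]
The restriction of a simple \(G\)-module to a normal subgroup is semisimple, and \(G\) is transitive on its homogeneous components. We also use the fact that, over an algebraically closed field, a simple module for a central product is a tensor product of simple modules for the factors.
\end{classical}

\begin{classical}[Thompson's critical subgroup theorem]
Every \(q\)-group \(Q\) has a characteristic subgroup \(R\) such that \(R/Z(R)\) is elementary abelian and the automorphisms of \(Q\) centralizing \(R\) form a \(q\)-group \cite[Theorem~5.3.11]{Gor}.
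\end{classical}

\begin{classical}[The Larsen--Pink theorem]
A finite subgroup \(L\) of \(\GL_n\) over any field has normal subgroups \(L_3\le L_2\le L_1\) such that \(L_3\) is nilpotent, \(L_2/L_3\) is abelian, \(L_1/L_2\) is a direct product of simple groups, and \(|L:L_1|\) is bounded in terms of \(n\) \cite[Theorem~0.2]{LP}. In particular, \(h(L)\) is bounded in terms of \(n\).
\end{classical}

\begin{classical}[Jordan's theorem]
If a primitive permutation group contains a nonidentity element moving at most \(s\) points, then either it contains the alternating group or its degree is bounded in terms of \(s\) \cite[Theorem~3.3D]{DM}.
\end{classical}

\begin{classical}[Two consequences of the classification]
Every nonabelian finite simple group is generated by two elements \cite[Theorem~B]{AG}, and its outer automorphism group is solvable of derived length at most \(3\) \cite{Atlas}.
\end{classical}

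\begin{classical}[Frobenius's commutator formula]
If \(a,a'\) are independent uniform elements of a group \(T\), then \(\Ex\,\chi([a,a'])=1/\chi(1)\) for every irreducible complex character \(\chi\). Hence, if \(T\) acts on \(\Delta\) with permutation character \(\sum m_\chi\chi\), then
\begin{equation}\label{eq:frobenius}
 \Ex\,\fpr([a,a'])=\frac1{|\Delta|}\sum_\chi\frac{m_\chi}{\chi(1)}.
\end{equation}
\end{classical}

\subsection{Three elementary lemmas}

\begin{lemma}\label{lem:components}
Let \(R\) be a central product of quasisimple groups. If a group \(X\) of automorphisms of \(R\) contains the inner automorphisms and normalizes every component, then \(h(X)\le4\).
\end{lemma}
\begin{proof}
The inner automorphisms form a direct product of simple groups. An automorphism of a perfect group that is trivial modulo the center is trivial. Hence the quotient of \(X\) by the inner automorphisms embeds in a direct product of outer automorphism groups of simple groups, and has derived length at most \(3\).
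\end{proof}

\begin{lemma}\label{lem:conjugate}
A conjugate of a moving word is moving.
\end{lemma}
\begin{proof}
By (R1), the probability that a word fixes \(\omega\) is the expected proportion of points of the orbit \(\omega N\) that it fixes. For \(u\in F_k\), the element \(u(\y)\) maps \(\omega N\) onto an \(N\)-orbit \(\omega'N\) that does not depend on \(\y\). It maps the fixed points of \((uwu^{-1})(\y)\) onto those of \(w(\y)\). Thus \(uwu^{-1}\) fixes \(\omega\) with the same probability as \(w\) fixes \(\omega'\).
\end{proof}

The next lemma is the usual averaging argument behind uncertainty principles for finite groups.

\begin{lemma}\label{lem:basis}
Let \(U\ne0\) be an \(N\)-module spanned by the orbit of a vector \(v\), and let \(f\) be a linear map defined on \(U\). Then the proportion of \(n\in N\) with \(vnf\ne0\) is at least \(\dim Uf/\dim U\).
\end{lemma}
\begin{proof}
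Choose a basis \(vn_1,\ldots,vn_r\) of \(U\). For each \(n\in N\), the vectors \(vn_in\) also form a basis, so at least \(\dim Uf\) of them lie outside \(\ker f\). Now average over \(n\).
\end{proof}

\section{Elements close to the identity generate subgroups of bounded height}

\subsection{Linear groups}

\begin{lemma}\label{lem:linear}
For every \(b\ge1\), there is a number \(c_1(b)\) such that every finite linear group \(L\le\GL(V)\) generated by elements of degree at most \(b\) satisfies \(h(L)\le c_1(b)\). The field is arbitrary.
\end{lemma}
\begin{proof}
We may assume that the field is algebraically closed. The elements acting trivially on all composition factors of \(V\) form a nilpotent normal subgroup, and degrees do not increase on passing to a composition factor. By (H1) and (H2), it suffices to treat irreducible \(L\). Put \(n=\dim V\).

\emph{The imprimitive case.}
Choose a decomposition \(V=V_1\oplus\cdots\oplus V_t\), \(t\ge2\), whose summands are permuted primitively by \(L\). An element moving \(r\) summands has degree at least \(\frac r2\dim V_1\). Some generator has \(r\ge2\). Hence \(\dim V_1\le b\), and this generator moves at most \(2b\) summands. By Jordan's theorem, the permutation group induced on the summands has bounded height. The kernel of this action is a subdirect product of linear groups of dimension at most \(b\), so its height is bounded by the Larsen--Pink theorem.

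\emph{The primitive case.}
Now every normal subgroup acts homogeneously, and every abelian normal subgroup consists of scalars. By the Larsen--Pink theorem, we may assume that \(n>16b^2\).

If \(F(L)\) had class \(c\ge3\), the term \(\gamma_{c-1}(F(L))\) of its lower central series would be a noncentral abelian normal subgroup. Thus \(F(L)\) has class at most \(2\). A nonscalar element \(x\in F(L)\) is therefore conjugate to \(\zeta x\) for some scalar \(\zeta\ne1\). It follows that every nonidentity element of \(F(L)\) has degree at least \(n/2>2b\). Commutators of the generators with elements of \(F(L)\) have degree at most \(2b\), so \(F(L)=Z(L)\).

Suppose that \(L\) has at least two components. The restriction of \(V\) to \(E(L)\) is a multiple of a tensor product of simple modules for the components. Choose a component \(S\) whose tensor factor has least dimension. This factor occurs at least \(\sqrt n\) times in the restriction of \(V\) to \(S\). Hence every nonidentity element of \(S\) has degree at least \(\sqrt n>4b\).

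Some generator \(z\) does not centralize \(S\). There is then \(a\in S\) such that \([z,a]\) does not centralize \(S\): this is clear if \(S^z\ne S\), and follows from the three subgroups lemma otherwise. Since \([z,a]\in E(L)\) normalizes \(S\), there is \(a'\in S\) with \(1\ne[[z,a],a']\in S\). This element has degree at most \(4b\), a contradiction.

Thus \(L\) has at most one component. The centralizer of \(E(L)\) is the abelian group \(C_L(F^*(L))\), and Lemma~\ref{lem:components} gives \(h(L)\le5\).
\end{proof}

\subsection{Primitive permutation groups}

\begin{lemma}\label{lem:primitive}
For every \(0<\eps<1\), there is a number \(c_2(\eps)\) with the following property. If \(L\) is a primitive permutation group on \(\Delta\), then the normal subgroup \(D\) generated by all \(z\in L\) with \(\fpr(z)\ge\eps\) satisfies \(h(D)\le c_2(\eps)\).
\end{lemma}
\begin{proof}
Suppose first that \(L\) has an abelian minimal normal subgroup \(V\). Then \(V\) is regular and self-centralizing. An element \(z\) with a fixed point satisfies \(\fpr(z)=|C_V(z)|/|V|\). Hence \(D^V\) is generated by elements of degree at most \(\log_2(1/\eps)\), and Lemma~\ref{lem:linear} applies.

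Otherwise the socle of \(L\) is a direct product of nonabelian simple groups and has trivial centralizer. The socle is transitive, so none of its simple factors has a fixed point. Choose \(r\) with \(4^{-r}<\eps^4/2\). Then choose \(r'\) so large that a direct product of \(r'\) nonabelian simple groups cannot act faithfully on fewer than \(2r/\eps^4\) points. We claim that an element \(z\) with \(\fpr(z)\ge\eps\) moves fewer than \(3rr'\) simple factors.

If not, there is a product \(T\) of \(rr'\) factors that has no factor in common with \(T^z\). Let \(a,a'\) be independent uniform elements of \(T\). For any permutation \(x\) with fixed set \(\Phi\), the commutator \([x,a]\) fixes \(\Phi\cap\Phi a\) pointwise. Summing over the \(T\)-orbits \(O\), we have
\[
 \Ex\,|\Phi\cap\Phi a|=\sum_O\frac{|\Phi\cap O|^2}{|O|}\ge\frac{|\Phi|^2}{|\Delta|}.
\]
Thus \(\Ex\,\fpr([x,a])\ge\fpr(x)^2\). Since \(T^z\) centralizes \(T\), we have \([[z,a],a']=[a,a']\). Applying the inequality twice, together with convexity, gives
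\[
 \Ex\,\fpr([a,a'])\ge\eps^4.
\]

Write \(T=T_1\times\cdots\times T_r\), with \(r'\) simple factors in each \(T_i\), and use \eqref{eq:frobenius}. A character that is nontrivial on every \(T_i\) has degree at least \(2^r\), so such characters contribute at most \(4^{-r}\) in total. The characters trivial on a given \(T_i\) contribute at most the number of \(T_i\)-orbits divided by \(|\Delta|\). This ratio is at most \(\eps^4/(2r)\), because \(T_i\) is faithful on each of its orbits. The whole sum is less than \(\eps^4\), a contradiction.

By the claim, Lemma~\ref{lem:linear} applies to the action of \(D\) on the permutation module whose basis is the set of simple factors. The kernel of \(L\) on this module has height at most \(4\), by Lemma~\ref{lem:components}. Hence \(h(D)\le c_1(3rr')+4\).
\end{proof}

\section{Linear combinations of word values on a simple module}

Throughout this section, \(\Bbbk\) is an algebraic closure of \(\F_p\). Call a group \(R\) \emph{admissible} if it is of one of the following two types, and associate with it a space \(X(R)\).
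\begin{enumerate}[label=(\alph*)]
\item \(R\) is a \(q\)-group, \(q\ne p\), and \(R/Z(R)\) is elementary abelian. Put \(X(R)=R/Z(R)\), regarded as a space over \(\F_q\).
\item \(R\) is a central product of quasisimple groups. Let \(X(R)\) be the rational vector space whose basis is the set of components.
\end{enumerate}
Each type is inherited by quotients, and automorphisms of \(R\) act linearly on \(X(R)\).

\subsection{A single homogeneous component}

The following lemma removes terms one at a time, as in the Dedekind--Artin proof of the independence of characters.

\begin{lemma}\label{lem:elimination}
Let \(W\) be a \(\Bbbk\)-space, and let \(R\le\GL(W)\) be an admissible group for which \(W\) is a direct sum of isomorphic simple modules. Let \(z_1=1\), and suppose that \(z_2,\ldots,z_m\in\GL(W)\) normalize \(R\) and have degree greater than \(3m^2\) on \(X(R)\). If
\[
 f=\alpha_1z_1+\cdots+\alpha_mz_m,\qquad \alpha_i\in\Bbbk,\quad \alpha_1\ne0,
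\]
then \(\dim Uf\ge4^{1-m}\dim U\) for every \(R\)-submodule \(U\) of \(W\).
\end{lemma}
\begin{proof}
We shall choose elements \(s_2,\ldots,s_m\in R\) successively. Put
\[
 t_j=z_j^{-1}s_jz_j,\qquad
 Y_j=\{z_it_lz_i^{-1}:1\le i\le m,\ 2\le l<j\}.
\]
Then \(|Y_j|<m^2\), and \(Y_j\) contains \(s_l,t_l\) for all \(l<j\). The choice will satisfy the condition
\begin{equation}\label{eq:commute}
 s_j\text{ and }t_j\text{ centralize }Y_j.
\end{equation}

Assume \eqref{eq:commute} for the moment, and define \(f_1=f\), \(f_j=f_{j-1}t_j-s_jf_{j-1}\). If \(f_{j-1}=\sum_i\eta_iz_i\), then
\[
 f_j=\sum_i\bigl(\eta_i\,z_it_jz_i^{-1}-s_j\eta_i\bigr)z_i.
\]
By induction, the coefficients \(\eta_i\) of \(f_{j-1}\) lie in the algebra generated by \(Y_j\). Hence the new coefficient of \(z_j\) is \(\eta_js_j-s_j\eta_j=0\), and that of \(z_1\) is \(\eta_1(t_j-s_j)\). A zero coefficient stays zero. Therefore
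\[
 f_m=\alpha_1(t_2-s_2)\cdots(t_m-s_m).
\]
Since \(Us_j=U\), we have \(\dim Uf_j\le2\dim Uf_{j-1}\). It now suffices to arrange both \eqref{eq:commute} and the inequality
\begin{equation}\label{eq:product}
 \dim U(t_2-s_2)\cdots(t_m-s_m)\ge2^{1-m}\dim U.
\end{equation}

\emph{Type (a).}
The center of \(R\) consists of scalars. The commutator is a nondegenerate alternating form on \(X(R)\) with values in the group of \(q\)th roots of unity. Condition \eqref{eq:commute} says that the image of \(s_j\) lies in a subspace of codimension at most \(2m^2\). The map \(z_j-1\) takes this subspace onto a subspace of dimension greater than \(m^2\). We can therefore choose the \(s_j\) so that the elements \(r_j=t_js_j^{-1}\) have linearly independent images in \(X(R)\).

By \eqref{eq:commute}, the \(r_j\) commute pairwise, and the product in \eqref{eq:product} equals
\[
 (r_2-1)\cdots(r_m-1)\,s_2\cdots s_m.
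\]
Since \(q\ne p\), the \(r_j\) are simultaneously diagonalizable on \(U\). By nondegeneracy, conjugation by elements of \(R\) multiplies \(r_2,\ldots,r_m\) by arbitrarily prescribed \(q\)th roots of unity. Thus the tuples of joint eigenvalues fall into families of size \(q^{m-1}\), with constant multiplicity in each family. At least \((q-1)^{m-1}\) members of each family have no entry equal to \(1\). This proves \eqref{eq:product}.

\emph{Type (b).}
The module \(U\) is a multiple of a tensor product \(\bigotimes_SW_S\) over the components \(S\), where each \(W_S\) is simple of dimension at least \(2\). Every component is generated by two elements, and these have no common eigenvector in \(W_S\). Hence, for one of them, all eigenspaces in \(W_S\) have dimension at most \(\frac12\dim W_S\).

We take \(s_j\) to be such an element of a component \(S_j\), chosen as follows. Each element of \(Y_j\) is a noncentral element of a single component, and \(z_j\) moves more than \(3m^2\) components. So we can choose \(S_j\) with \(S_j^{z_j}\ne S_j\) such that neither of these two components meets \(Y_j\). Then \eqref{eq:commute} holds.

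The operators \(t_j-s_j\) act on pairwise disjoint pairs of tensor factors. Putting \(t_j\) in triangular form on its factor makes \(t_j-s_j\) block triangular, with diagonal blocks of the form \(\zeta-s_j\), \(\zeta\in\Bbbk\). Thus its rank is at least half the dimension of the product of its two factors. Ranks multiply in tensor products, and \eqref{eq:product} follows.
\end{proof}

\subsection{Arbitrary simple modules}

\begin{proposition}\label{prop:module}
Let \(u_1,\ldots,u_m\in F_k\), and suppose that \(u_ju_1^{-1}\) is moving for \(2\le j\le m\). There is a number \(d\), depending only on these words, with the following property. Let \(p\) be a prime, let \(V\) be a simple \(\F_pG\)-module, and let \(N\trianglelefteq G\) satisfy \(h(N^V)\ge d\). If \(0\ne v\in V\), \(\alpha_j\in\F_p\), \(\alpha_1\ne0\), and \(\y\) is \(N\)-random, then
\[
 \Prob\Bigl(v\sum_j\alpha_ju_j(\y)\ne0\Bigr)\ge8^{-m}.
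\]
\end{proposition}
\begin{proof}
Multiplying on the right by \(u_1^{-1}\), we may assume that \(u_1=1\). Put \(f=\sum_j\alpha_ju_j(\y)\). The module \(V\otimes\Bbbk\) is a direct sum of simple modules with the same kernel. Replace \(V\) by a summand in which \(v\) has a nonzero component, and factor out the kernel. Now \(V\) is a faithful simple \(\Bbbk G\)-module, so \(O_p(N)=1\).

\medskip\noindent\textbf{1. An admissible normal subgroup.}
The subgroups \(E(N)\) and \(O_q(N)\), \(q\ne p\), generate \(F^*(N)\). The intersection of their centralizers in \(N\) is therefore abelian. By (H1) and (H2), one of them, say \(R_0\), satisfies \(h(N/C_N(R_0))\ge h(N)-1\). If \(R_0=E(N)\), put \(R=R_0\). Otherwise let \(R\) be a critical subgroup of \(R_0\). In both cases, \(R\le N\) is admissible and normal in \(G\), and
\begin{equation}\label{eq:R}
 h(N/C_N(R))\ge h(N)-2.
\end{equation}

\medskip\noindent\textbf{2. An auxiliary transitive action.}
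Let \(V_\theta\), \(\theta\in\Theta\), be the homogeneous components of the restriction of \(V\) to \(R\), and let \(R_\theta\) be the group induced by \(R\) on \(V_\theta\). Let \(D_\theta\) be the subgroup of the stabilizer \(G_\theta\) generated by its elements of degree at most \(3m^2\) on \(X(R_\theta)\). The subgroups \(D_\theta\) form a conjugacy class in \(G\).

Consider the automorphisms of \(R_\theta\) induced by elements of \(D_\theta\) that act trivially on \(X(R_\theta)\). In type (a), they also fix the scalar group \(Z(R_\theta)\) pointwise, so they form an abelian group. In type (b), they form a group of height at most \(4\), by Lemma~\ref{lem:components}. Lemma~\ref{lem:linear} now gives
\[
 h\bigl(D_\theta/C_{D_\theta}(R_\theta)\bigr)\le c_1(3m^2)+4.
\]

Let \(J=N\cap\bigcap_\theta D_\theta\) be the kernel of \(N\) on the right cosets of \(D_\theta\). This subgroup is normal in each \(D_\theta\), and \(J/C_J(R)\) is a subdirect product of the groups \(J/C_J(R_\theta)\). Hence \(h(J/C_J(R))\le c_1(3m^2)+4\). Together with \eqref{eq:R}, this gives
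\[
 h(N/J)\ge h(N)-c_1(3m^2)-6.
\]
Call \(\theta\) \emph{good} if \(u_j(\y)\notin D_\theta\) for all \(j\ge2\). The words \(u_2,\ldots,u_m\) are moving. Applying the definition to this coset action, we see that for sufficiently large \(d\), every \(\theta\) is good with probability at least \(1/2\).

\medskip\noindent\textbf{3. The rank of \(f\).}
Let \(U\) be the span of \(vN\). Then \(U=\bigoplus_\theta U_\theta\), where \(U_\theta=U\cap V_\theta\). Fix \(\y\), and let \(f_\theta\) be the sum of those terms \(\alpha_ju_j(\y)\) for which \(u_j(\y)\) fixes \(\theta\). If \(\theta\) is good, Lemma~\ref{lem:elimination} gives
\[
 \dim U_\theta f_\theta\ge4^{1-m}\dim U_\theta.
\]

For a subset \(\Theta_1\subseteq\Theta\), let \(\Theta_2\) consist of those \(\theta\in\Theta_1\) such that, for each \(j\), the image \(\theta u_j(\y)\) either equals \(\theta\) or lies outside \(\Theta_1\). On \(\bigoplus_{\theta\in\Theta_2}U_\theta\), the map \(f\) followed by projection onto \(\bigoplus_{\theta\in\Theta_1}V_\theta\) is the direct sum of the maps \(f_\theta\). Thus
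\[
 \dim Uf\ge\sum_{\theta\in\Theta_2}\dim U_\theta f_\theta.
\]
Every \(\theta\) belongs to \(\Theta_2\) for a proportion at least \(2^{-m}\) of the subsets \(\Theta_1\). Averaging first over \(\Theta_1\) and then over \(\y\), we obtain
\[
 \Ex\dim Uf\ge2^{-m}\cdot4^{1-m}\cdot\tfrac12\dim U\ge8^{-m}\dim U.
\]

By (R1), the probability that \(vf\ne0\) equals the probability that \(vnf\ne0\), where \(n\) is an independent uniform element of \(N\). Lemma~\ref{lem:basis} shows that it is at least \(\Ex\dim Uf/\dim U\).
\end{proof}

\section{A point is moved with positive probability}

\subsection{An uppermost noncentral factor}

By a \emph{quotient action} of a transitive group \(G\), we mean its action on an invariant partition of the point set.

\begin{lemma}\label{lem:uppermost}
Let \(G\) act transitively on \(\Omega\), and let \(A\trianglelefteq G\). If \(A^\Omega\) is not nilpotent, then there is a quotient action whose image \(\overline G\) has a minimal normal subgroup \(M\le\overline A\) with \([M,\overline A]\ne1\).
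\end{lemma}
\begin{proof}
Among the quotient actions on which \(A\) induces a nonnilpotent group, choose one of least degree. We may assume that it is \(\Omega\) and that \(G\) is faithful. Suppose that every minimal normal subgroup of \(G\) inside \(A\) is central in \(A\). Take one such subgroup \(Z\); it is an elementary abelian \(p\)-group.

Let \(A_0\) be the kernel of \(A\) on the set of \(Z\)-orbits. By minimality of the degree, \(A/A_0\) is nilpotent. A transitive abelian permutation group is self-centralizing, so \(A_0\) induces on each \(Z\)-orbit the same group as \(Z\). Hence \(A_0\) is an elementary abelian \(p\)-group.

Let \(Q/A_0\) be the Hall \(p'\)-subgroup of \(A/A_0\). Coprime action gives \(A_0=C_{A_0}(Q)\times[A_0,Q]\). The second factor is normal in \(G\) and meets \(Z(A)\) trivially, so it is trivial by our supposition. Thus \(Q\) is the direct product of \(A_0\) and a nilpotent \(p'\)-group. The latter is a normal Hall \(p'\)-subgroup of \(A\). The Sylow \(p\)-subgroup of \(A\) is also normal. Hence \(A\) is nilpotent, a contradiction.
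\end{proof}

\subsection{Varying one variable in a minimal normal subgroup}

Write a nontrivial word in reduced form as \(w=x_{i_1}^{e_1}\cdots x_{i_n}^{e_n}\), where \(e_s=\pm1\), and let \(w_s\) be its prefix of length \(s\). Put
\[
 I=\{s:i_s=i_1\},\qquad
 u_s=\begin{cases}w_{s-1},&e_s=1,\\ w_s,&e_s=-1.\end{cases}
\]
Since \(w\) is reduced, the words \(u_s\), \(s\in I\), are distinct. The sum \(\sum_{s\in I}e_su_s\) is the Fox derivative of \(w\) with respect to \(x_{i_1}\). We consider the condition
\begin{equation}\label{eq:hyp}
 u_s^{-1}u_t\text{ is moving for all distinct }s,t\in I.
\end{equation}
By Lemma~\ref{lem:conjugate}, it implies that the words \(u_tu_s^{-1}\) are moving as well. Put \(\delta=8^{-n}/2\).

\begin{proposition}\label{prop:step}
Suppose that \(w\) satisfies \eqref{eq:hyp}. There is a positive integer \(d_0=d_0(w)\) with the following property. If \(G\) acts transitively on \(\Omega\), \(N\trianglelefteq G\), \(h(N^\Omega)\ge d_0\), and \(\y\) is \(N\)-random, then
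\[
 \Prob\bigl(\omega w(\y)=\omega'\bigr)\le1-\delta
 \qquad\text{for all }\omega,\omega'\in\Omega.
\]
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:uppermost} to \(A=N_{[d_0-2]}\). Passing to a quotient action can only increase the probability in question. We may therefore assume that \(G\) is faithful and has a minimal normal subgroup \(M\le N\) that is not centralized by \(N_{[d_0-2]}\). Then
\[
 h(N/C_N(M))\ge d_0-1,\qquad M_\omega\ne M.
\]

Let \(b\) be a uniform element of \(M\), independent of \(\y\). Let \(\y_b\) be obtained from \(\y\) by replacing \(y_{i_1}\) with \(by_{i_1}\). It has the same distribution as \(\y\), and
\[
 w(\y_b)=\varphi(b)w(\y),\qquad
 \varphi(b)=\prod_{s\in I}u_s(\y)\,b^{e_s}\,u_s(\y)^{-1}\in M,
\]
with the factors in increasing order of \(s\). Put \(\beta=\Prob(\omega w(\y)\ne\omega')\). We must show that \(\beta\ge\delta\).

\emph{The abelian case.}
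Here \(M\) is an elementary abelian \(p\)-group and \(\varphi\) is an endomorphism of it. The dual space \(M^*\) is a simple \(G\)-module under \((\xi g)(b)=\xi(gbg^{-1})\), with the same kernel as \(M\). Choose \(0\ne\xi\in M^*\) vanishing on \(M_\omega\). Then
\[
 \xi\circ\varphi=\xi\sum_{s\in I}e_su_s(\y).
\]
For sufficiently large \(d_0\), Proposition~\ref{prop:module} shows that this functional is nonzero with probability at least \(8^{-n}\). When it is nonzero, \(\varphi^{-1}(M_\omega)\) is a proper subgroup of \(M\). The elements \(b\) with \(\omega\varphi(b)w(\y)=\omega'\) lie in a single coset of that subgroup, so they make up at most half of \(M\). Hence \(\beta\ge8^{-n}/2\).

\emph{The nonabelian case.}
Choose a simple factor \(S\) of \(M\) that does not fix \(\omega\). The group \(G\) is transitive on the simple factors. By Lemma~\ref{lem:components}, \(N\) induces on them a group of height at least \(d_0-5\). For sufficiently large \(d_0\), condition \eqref{eq:hyp} therefore shows that the factors \(S^{u_s(\y)}\), \(s\in I\), are distinct with probability at least \(1/2\).

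Fix a value of \(\y\) for which they are distinct. The \(S\)-coordinate of the term of \(\varphi(b)\) indexed by \(s\) is determined bijectively by the \(S^{u_s(\y)}\)-coordinate of \(b\). Thus the \(S\)-coordinate of \(\varphi(b)\) is a product of independent uniform elements, and is itself uniform.

Take further independent uniform elements \(b'\in M\) and \(a\in S\), and put
\[
 x=w(\y_b)w(\y_{b'})^{-1}=\varphi(b)\varphi(b')^{-1}.
\]
The element \(x\) moves \(\omega\) with probability at most \(2\beta\). By (R1), so does \(x^a\). Hence \([x,a]\) moves \(\omega\) with probability at most \(4\beta\).

On the other hand, for each value of \(\y\) fixed above, \([x,a]\) is distributed as the commutator of two independent uniform elements of \(S\). This distribution is invariant under conjugation by \(S\). The orbit \(\omega S\) has at least \(5\) points, and every nonprincipal irreducible character of \(S\) has degree at least \(2\). By \eqref{eq:frobenius}, such a commutator fixes \(\omega\) with probability at most \(\frac15+\frac14<\frac12\). Consequently, \(4\beta\ge\frac14\), and \(\beta\ge\frac1{16}\ge\delta\).
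\end{proof}

\section{Every nontrivial word is moving}

\subsection{Iteration along a normal series}

\begin{lemma}\label{lem:iteration}
Suppose that \(w\) satisfies \eqref{eq:hyp}. Let \(H\le G\), and let \(N\ge N_0\ge N_1\ge\cdots\ge N_r\) be normal subgroups of \(G\). Assume that, for \(1\le i\le r\), the group induced by \(N_{i-1}\) on the right cosets of \(HN_i\) in \(G\) has height at least \(d_0\). If \(\y\) is \(N\)-random and \(g\in G\), then
\[
 \Prob\bigl(w(\y)\in Hg\bigr)\le(1-\delta)^r.
\]
\end{lemma}
\begin{proof}
Let \(\mathcal E_i\) be the event \(w(\y)\in HN_ig\). It implies \(\mathcal E_{i-1}\), and \(\mathcal E_{i-1}\) is determined by the image of \(\y\) modulo \(N_{i-1}\). Conditioned on this image, \(\y\) is \(N_{i-1}\)-random by (R2). Apply Proposition~\ref{prop:step} to \(N_{i-1}\) and the points \(HN_i\), \(HN_ig\). It gives \(\Prob(\mathcal E_i)\le(1-\delta)\Prob(\mathcal E_{i-1})\). Finally, the event in the statement implies \(\mathcal E_r\).
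\end{proof}

\subsection{Induction on the length of the word}

\begin{theorem}\label{thm:moving}
Every nontrivial word \(w\in F_k\) is moving.
\end{theorem}
\begin{proof}
We use induction on the length \(n\) of \(w\). By Lemma~\ref{lem:conjugate}, we may assume that \(w\) is cyclically reduced. For \(s<t\) in \(I\), the word \(u_s^{-1}u_t\) is a nontrivial subword of \(w\). It can have length \(n\) only if \(w\) begins with \(x_{i_1}\) and ends with \(x_{i_1}^{-1}\), which has been excluded. By induction, \(w\) satisfies \eqref{eq:hyp}. For \(n=1\), that condition is vacuous.

Given \(0<\eps<1\), choose \(r\) with \((1-\delta)^r\le\eps/2\), and put
\[
 B=rd_0+c_2(\eps/2),\qquad d=r(d_0+B).
\]
Let \(G\) act transitively on \(\Omega\), let \(N\trianglelefteq G\) satisfy \(h(N^\Omega)\ge d\), and let \(\y\) be \(N\)-random. Fix \(\omega\in\Omega\). Choose a maximal chain \(\Omega_0,\ldots,\Omega_\ell\) of invariant partitions, each properly refining the preceding one. Thus \(\Omega_0\) has one part and \(\Omega_\ell\) consists of singletons. Let \(K_j\) be the kernel of \(N\) on \(\Omega_j\), and put \(h_j=h(N/K_j)\). Then
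\[
 0=h_0\le h_1\le\cdots\le h_\ell,\qquad h_\ell\ge d.
\]

\medskip\noindent\textbf{1. \(h_j-h_{j-1}\le B\) for all \(j\).}
Put \(j_0=0\), and let \(j_i\) be the least index with \(h_{j_i}\ge h_{j_{i-1}}+d_0\). Then \(h_{j_i}<h_{j_{i-1}}+d_0+B\), so \(j_1,\ldots,j_r\) exist. Put \(N_i=K_{j_i}\) and \(H=G_\omega\). By (H1), \(h(N_{i-1}/N_i)\ge d_0\). The action on \(\Omega_{j_i}\) is a quotient of the action on the cosets of \(HN_i\), and \(N_{i-1}\) induces \(N_{i-1}/N_i\) on it. Lemma~\ref{lem:iteration} gives \(\Prob(\omega w(\y)=\omega)\le\eps/2\).

\medskip\noindent\textbf{2. \(h_j-h_{j-1}>B\) for some \(j\).}
Let \(\omega_j\in\Omega_j\) be the part containing \(\omega\). Let \(\Delta\) be the set of parts of \(\Omega_j\) that lie in the same part of \(\Omega_{j-1}\) as \(\omega_j\), and let \(G_\Delta\) be its setwise stabilizer. By maximality of the chain, \(G_\Delta\) induces a primitive group \(L\) on \(\Delta\).

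Put \(K=K_{j-1}\). The group \(K/K_j\) has height greater than \(B\) and is a subdirect product of copies of \(K^\Delta\). Hence \(h(K^\Delta)>B\). In particular, \(K^\Delta\) is a nontrivial normal subgroup of \(L\), and is therefore transitive.

Let \(D\) be the subgroup of \(L\) generated by the elements fixing at least \(\eps|\Delta|/2\) points, and let \(H\) be its preimage in \(G_\Delta\). Then \(H\trianglelefteq G_\Delta\). By Lemma~\ref{lem:primitive} and (H1),
\[
 h(KH/H)>B-c_2(\eps/2)=rd_0.
\]
Put \(N_i=K_{[id_0]}\) for \(0\le i\le r\). On the orbit of the trivial coset of \(HN_i\), the subgroup \(N_{i-1}\) induces the group \(HN_{i-1}/HN_i\). By (H3), this group has height \(d_0\). Thus Lemma~\ref{lem:iteration} applies and gives
\[
 \Prob\bigl(w(\y)\in H\bigr)\le\eps/2.
\]

By (R1) and transitivity of \(K\), the probability that \(w(\y)\) fixes \(\omega_j\) is the expected proportion of points of \(\Delta\) fixed by \(w(\y)\). This proportion is zero if \(w(\y)\notin G_\Delta\), and is less than \(\eps/2\) if \(w(\y)\in G_\Delta\setminus H\). Hence \(w(\y)\) fixes \(\omega_j\) with probability at most \(\eps\). An element fixing \(\omega\) also fixes \(\omega_j\), and the induction is complete.
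\end{proof}

\section{Proof of the main theorem}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:moving}, every nontrivial word \(w\) satisfies \eqref{eq:hyp}. Take \(d_0\) and \(\delta\) from Proposition~\ref{prop:step}, and put
\[
 r=\lfloor h(N)/d_0\rfloor,\qquad N_i=N_{[id_0]}\quad(0\le i\le r).
\]
The subgroup \(N_{i-1}\) induces on \(G/N_i\) the group \(N_{i-1}/N_i\), which has height \(d_0\). Lemma~\ref{lem:iteration} with \(H=1\) gives \(\rho\le(1-\delta)^r\le e^{-\delta r}\). Therefore
\[
 h(N)<d_0(r+1)\le d_0\bigl(1+\delta^{-1}\log(1/\rho)\bigr),
\]
and we may take \(C(w)=d_0/\delta\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Statement~1 is the case \(N=G\), since \(\lambda(G)\le h(G)\).

For statement~2, suppose that a nontrivial word \(w\) takes the value \(1\) on a subset of \(\Gamma^k\) of measure \(\rho>0\). In every finite continuous quotient, the fiber of \(w\) over \(1\) then contains a proportion at least \(\rho\) of all tuples. By Theorem~\ref{thm:main}, these quotients have bounded height, contrary to the hypothesis. There are countably many words, so almost every tuple satisfies no nontrivial relation.

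For statement~3, let the average order be at most \(c\). At least half of the elements of \(G\) have order at most \(2c\). Hence, for some positive integer \(n\le2c\), the equation \(x^n=1\) has at least \(|G|/(4c)\) solutions. Theorem~\ref{thm:main}, applied to the finitely many possible words \(x^n\), bounds \(h(G)\) in terms of \(c\).
\end{proof}

\end{document}
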